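\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Front Position in Nonlocal Dispersal Fisher-KPP Equations]{Front Position in Nonlocal Dispersal Fisher-KPP Equations with General Mollison Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the fronts of $u_t=k*u-u+f(u)$ for every continuous kernel that has an exponential moment and disperses in both directions. First, we prove that the front stays within bounded distance of the point $m(t)$ where the linearized solution with step initial data takes the value $t$. Second, when $f'\leq f'(0)$, we prove that the solution converges to a single traveling wave in the frame $m(t)$. Third, we characterize the kernels for which Bramson's $\frac32\ln t$ correction is valid, and show that a front of speed zero always retreats. For exponential kernels with an algebraic factor, the general formula gives three different logarithmic delays.
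\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of the solution of
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&u_t=k*u-u+f(u),&&t>0,\ x\in\R,\\
&u(0,x)=u_0(x),&&x\in\R.
\end{aligned}
\right.
\end{equation}
Throughout, $u_0$ is continuous, $0\leq u_0\leq1$, $u_0\not\equiv0$, and $k$ is a continuous probability density, possibly asymmetric. We write $r=f'(0)$ and always assume
\begin{itemize}
\item[(H)] $f\in C^1([0,1])$, $f(0)=f(1)=0$ and $0<f(u)\leq ru$ on $(0,1)$;
\item[(K1)] $\int_\R k(z)e^{\rho|z|}dz<\infty$ for some $\rho>0$ (the Mollison condition);
\item[(K2)] $k$ does not vanish identically on either half-line.
\end{itemize}
Let $\psi(\rho)=\int_\R k(z)e^{\rho z}dz-1$. The spreading speeds are
\[
c_r^*=\inf_{\rho>0}\frac{\psi(\rho)+r}{\rho},\qquad c_l^*=\sup_{\rho<0}\frac{\psi(\rho)+r}{\rho}.
\]
The function $\psi$ is lower semicontinuous, strictly convex where finite, and superlinear. Hence the infimum is attained at a unique $\lambda>0$, which may be the endpoint of $\{\psi<\infty\}$. We abbreviate $c=c_r^*$.

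Lutscher, Pachepsky and Lewis \cite{LPL} identified these speeds under technical conditions on $k$; see Weinberger \cite{Wei} for the general theory. Xu, Li and Ruan \cite[Theorem 3.3]{XLR} stated the spreading result under (H), (K1) and (K2) alone. It places the two fronts at $c_l^*t+o(t)$ and $c_r^*t+o(t)$. They also determined the signs of the speeds, and left open the direction of motion of a front whose speed is zero.

For the local equation, Bramson \cite{Bra} found the position $ct-\frac3{2\lambda}\ln t+x_\infty+o(1)$; see also \cite{HNRR}. For \eqref{eq}, Graham \cite{Gra} obtained this position up to $O(1)$ when $k$ is a compactly supported measure. Roquejoffre \cite{Roq} reached the precision $o(1)$ for smooth, even, compactly supported kernels. Lattice equations are treated in \cite{BFRZ,Hu}.

More is known for the maximum of a branching random walk, which corresponds to a narrow class of analytic reactions. There the results depend on the walk with tilted jump intensity $e^{\lambda z}k(z)$. When this walk has mean $c$ and finite variance, Bramson's formula is due to Addario-Berry and Reed \cite{ABR} and A\"{\i}d\'ekon \cite{Aid}. The stable case was studied by Liu and Zhang \cite{LZ}. When the mean is less than $c$, convergence in law with other centerings was proved by Barral, Hu and Madaule \cite{BHM} for regularly varying tilted densities, and by Chen and Hou \cite{CH} for stretched exponential ones of index below $1/2$. Each of these results needs its own moment or tail hypothesis.

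Our purpose is to show that one formula covers all kernels satisfying (K1) and (K2). Let
\[
W(t,x)=e^{(r-1)t}\Big(\one_{\{x\leq0\}}+\sum_{n\geq1}\frac{t^n}{n!}\int_x^\infty k^{*n}(z)\,dz\Big)
\]
be the solution of $W_t=k*W-W+rW$ with step initial data. For large $t$ set
\begin{equation}\label{defm}
m(t)=m_r(t)=\sup\{x:\ W(t,x)\geq t\},
\end{equation}
and define $m_l(t)$ by reflection. We shall use the following conditions, in which $M,\Gamma>0$ and $\delta\in(0,1]$:
\begin{itemize}
\item[(H1)] $f(u)\geq ru-Mu^{1+\delta}$ on $[0,1]$;
\item[(H2)] $r-Mu^\delta\leq f'(u)\leq r$ on $[0,1]$;
\item[(D)] $u_0(x)\leq\Gamma e^{-\theta_0x}$ for some $\theta_0>\lambda$.
\end{itemize}
If $f$ is $C^{1+\delta}$ near $0$, then (H1) holds and (H2) reduces to $f'\leq f'(0)$. Some condition like (H1) is needed for Bramson's formula even in the local equation \cite{BH}.

First, we locate the fronts with bounded error. Under (H1), the solution is close to $1$ between $m_l(t)+O(1)$ and $m_r(t)-O(1)$. If (D) also holds, then
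\[
\sup\{x:\ u(t,x)\geq\omega\}=m(t)+O(1)\qquad\text{for every }\omega\in(0,1).
\]
This is Theorem \ref{position}.

Second, we prove convergence to a single wave. Under (H2) and (D), Theorem \ref{wave} gives
\[
u(t,m(t)+x)\to U(x-x_\infty)\qquad\text{as }t\to\infty,
\]
where $U$ is a traveling wave of speed $c$ that does not depend on $u_0$. To our knowledge, both theorems are new in this generality even for $f(u)=ru(1-u)$.

Third, we evaluate $m(t)$. Bramson's formula holds if and only if the tilted walk has mean $c$ and finite variance. In all other cases the delay is larger by an unbounded amount. In particular, a front of speed zero retreats to infinity, which settles the two borderline cases of \cite{XLR}.

As in \cite{HNRR,Gra}, we compare \eqref{eq} with a linear problem killed behind the front. The ballot estimates used in \cite{Gra} are not available here, because the tilted walk need not satisfy any limit theorem and $ct-m(t)$ is only known to be $o(t)$. Instead we count the cyclic rotations of a path that stay ahead of $m$. For a straight barrier this is the classical cycle lemma \cite{Spi}, applied to branching random walks in \cite{McD,ABR}. The main new step is to show that, for the curved barrier $m$, the mean number of such rotations is bounded above and below. This accounts for the level $t$ in \eqref{defm}.

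\begin{remark}\rm
Lemma 2.3 of \cite{XLR} places $\lambda$ in the interior of $\{\psi<\infty\}$. Its proof uses that $\psi$ blows up at the endpoint, which does not follow from (K1) and (K2); see Section \ref{algebraic}. We do not use that lemma. Traveling waves in the endpoint case are studied in \cite{FKT}.
\end{remark}

Section 2 collects the properties of $m$, and Section 3 contains the rotation argument. The two main theorems are proved in Sections 4 and 5. Section 6 computes $m$ in several cases.

\section{The linear front}

We begin with notation. Let $S(t)$ be the compound Poisson process with jump intensity $k$. Put $P_t\phi(x)=\mathbb E\,\phi(x-S(t))$ and $T_t=e^{rt}P_t$, so that $W(t,x)=e^{rt}\PP(S(t)\geq x)$. For $\phi\geq0$ we have $P_s\phi\geq e^{-s}(\phi+s\,k*\phi)$. The comparison principle (see \cite[Lemma 3.1]{XLR}) gives
\begin{equation}\label{basic}
e^{-s}u(t)\leq P_su(t)\leq u(t+s)\leq T_su(t).
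\end{equation}
Fix $t_0\geq1$ such that $e^{rt}>t$ for $t\geq t_0$. We use \eqref{defm} for $t\geq t_0$ and set $m=0$ on $[0,t_0)$. Then $m$ is locally bounded.

Let $\tilde k(z)=e^{\lambda z}k(z)$, and let $\tilde\PP$ be the law under which $S$ has jump intensity $\tilde k$. Since $\psi(\lambda)+r=c\lambda$,
\begin{equation}\label{theta}
\Theta(t,x):=e^{\lambda(x-ct)}W(t,x)=\tilde{\mathbb E}\big[e^{-\lambda(S(t)-x)};\,S(t)\geq x\big]\leq1.
\end{equation}
Cram\'er's theorem \cite[Section 2.2]{DZ} states that $t^{-1}\ln\PP(S(t)\geq at)\to-I(a)$, where $I(a)=\sup_{\rho\geq0}(\rho a-\psi(\rho))$. The function $I$ is convex, and finite by (K2), hence continuous. Since $\rho c-\psi(\rho)\leq r$ with equality at $\rho=\lambda$, the sign of $I(a)-r$ is that of $a-c$. As $W$ is monotone in $x$, it follows that
\begin{equation}\label{subexp}
m(t)/t\to c,\qquad \Theta(t,x)=e^{-o(t)}\quad\text{as }t\to\infty,\ x/t\to c.
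\end{equation}

Part (i) of the next lemma is a ratio limit theorem in the manner of Stone \cite{St67}. Its proof uses the familiar extraction of a Bernoulli part.

\begin{lemma}\label{ratio}
There are $h_0,C>0$ such that, as $t\to\infty$ and $x/t\to c$,
\begin{itemize}
\item[(i)] $\Theta(t+s,x+y)/\Theta(t,x)\to1$ uniformly for bounded $s,y$;
\item[(ii)] eventually $\Theta(t,x+ih_0)\,\Theta(t,x-ih_0)\geq C^{-1}\Theta(t,x)^2$ for all integers $|i|\leq\sqrt t$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $a,h_0>0$ and $z_0$ with $\tilde k\geq2a$ on $[z_0,z_0+2h_0]$, and let $J=[z_0,z_0+h_0]$. For $0<h\leq h_0$ we have $\tilde k\geq a\one_J+a\one_{J+h}$. Under $\tilde\PP$ we may therefore write $S(t)=S'+hB$, where, given a Poisson variable $N$ of mean $2ah_0t$, the variable $B$ is binomial with parameters $(N,1/2)$ and independent of $S'$. Thus
\[
\Theta(t,x+ih)=\sum_{N\geq0}\sum_{b\in\mathbb Z}p_N2^{-N}\binom N{b+i}F_N(x-bh),
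\]
with Poisson weights $p_N$ and $0\leq F_N\leq1$.

Fix a small $\eps>0$. For $i=0$, the terms with $N<ah_0t$ or $|b-N/2|>\eps N$ have an exponentially small sum, which is $o(\Theta(t,x))$ by \eqref{subexp}. For the other terms, large $t$ and $|i|\leq\sqrt t$,
\[
\binom N{b\pm1}\geq(1-5\eps)\binom Nb,\qquad \binom N{b+i}\binom N{b-i}\geq e^{-Ci^2/N}\binom Nb^2.
\]
The second inequality and the Cauchy--Schwarz inequality give (ii). The first gives $\liminf\Theta(t,x\pm h)/\Theta(t,x)\geq1$ uniformly in $h\leq h_0$. Exchanging the two points and iterating proves (i) for $s=0$.

To vary $t$, condition on the total number $N$ of jumps. The values with $|N-t\int\tilde k|>\eps t$ are again negligible. For the others, the Poisson weights at times $t+s$ and $t$ have ratio $e^{-s\int\tilde k}(1+s/t)^N=1+O(\eps)$.
\end{proof}

Applying (i) along segments, we find for each $\eps>0$ an $\eta>0$ such that
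\begin{equation}\label{cone}
|\ln\Theta(t',x')-\ln\Theta(t,x)|\leq\eps(1+|t-t'|+|x-x'|)
\end{equation}
whenever both points lie in the convex set $\{t\geq1/\eta,\ |x-ct|\leq\eta t\}$.

\begin{proposition}\label{mprop}
The function $m$ has the following properties.
\begin{itemize}
\item[(i)] As $t\to\infty$, $W(t,m(t)+y)/t\to e^{-\lambda y}$ and $m(t+s)-m(t)\to cs$, locally uniformly in $y$ and $s$.
\item[(ii)] For every $\eps>0$, $W(t,m(t)+y)\leq C_\eps(1+t)e^{-\lambda y+\eps|y|}$ for $t\geq0$, $y\in\R$.
\item[(iii)] There is $C_0>0$ such that, for $0\leq s\leq t$,
\[
m(s+t)-m(s)-m(t)\geq\frac7{5\lambda}\ln(1+s)-C_0.
\]
In particular, letting $t\to\infty$, we have $m(s)\leq cs+C_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For each $h>0$ we have $W(t,m(t)+h)<t\leq W(t,m(t)-h)$. Lemma \ref{ratio}(i) gives $W(t,m(t))/t\to1$, and then $W(t+s,m(t)+cs+y)/(t+s)\to e^{-\lambda y}$. Both claims follow.

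(ii) Let $t$ be large. For $|y|\leq\eta t/2$, use \eqref{cone} and (i). For $|y|>\eta t/2$, use $\Theta(t,m(t)+y)\leq1\leq e^{\eps|y|}\Theta(t,m(t))$, which holds by \eqref{subexp}. For bounded $t$, \eqref{theta} suffices.

(iii) Denote the left side by $g$. By (i) we may assume that $s$ is large. Splitting according to the value of $S(s)$, we see that $W(s+t,m(s)+m(t))$ is at least
\[
\sum_{|i|\leq\sqrt s}\big[W(s,m(s)+ih_0)-W(s,m(s)+(i+1)h_0)\big]\,W(t,m(t)-ih_0).
\]
By Lemma \ref{ratio}(i), the bracket is at least $C^{-1}W(s,m(s)+ih_0)$. Pair the terms $i$ and $-i$ and bound each pair below by its geometric mean. Lemma \ref{ratio}(ii) then shows that the sum is at least $C^{-1}\sqrt s\cdot st$. On the other hand, (ii) bounds it by $C_\eps te^{\lambda g+\eps|g|}$. Take $\eps=\lambda/14$.
\end{proof}

\section{Paths that stay ahead of the linear front}

Fix a time step $\tau\in(0,1]$; constants may depend on it. Write
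\[
S_j=S(\tau j),\quad m_j=m(\tau j),\quad \zeta_n=S_n-m_n,\quad g_{j,n}=m_n-m_j-m_{n-j}.
\]
By Proposition \ref{mprop}, the increments $m_{j+1}-m_j$ are bounded and tend to $c\tau$. Hence
\begin{equation}\label{incr}
m_{j+i}-m_j=c\tau i+o(i)\quad\text{as }i\to\infty,\text{ uniformly in }j\geq0.
\end{equation}
Also $g_{j,n}\geq-C_0$ and, for all $n$ and $Q\geq0$,
\begin{equation}\label{sum}
\sum_{Q\leq j\leq n-Q}(1+\min\{j,n-j\})^{1/20}\,e^{-0.9\lambda g_{j,n}}\leq C(1+Q)^{-1/5}.
\end{equation}

We give paths of $n$ steps the \emph{weight} $\W_n=e^{r\tau n}\PP$. This is a product measure on the increments, and $\W_n(S_n\geq x)=W(\tau n,x)$. For $L\geq0$ define
\[
A_n^L=\{S_j\geq m_j-L\text{ for }1\leq j\leq n\},\qquad Z_n^L(y)=\W_n(A_n^L,\ \zeta_n\geq y).
\]
Extend the $n$ increments periodically, so that $S_i$ is defined for all $i\in\mathbb Z$. Call $i$ \emph{free} if the path $(S_{i+j}-S_i)_{0\leq j\leq n}$ belongs to $A_n^L$, and let $F$ be the number of free indices modulo $n$. If an event $E$ is invariant under rotation of the increments, then
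\begin{equation}\label{rot}
\W_n(A_n^L\cap E)=n^{-1}\,\W_n[F;E].
\end{equation}

\begin{proposition}\label{upper}
For every $\eps>0$ there is $C_\eps$ such that
\[
Z_n^L(y)\leq C_\eps e^{\eps(L+|y|)}e^{-\lambda y}\qquad\text{for }n\geq0,\ L\geq0,\ y\in\R.
\]
\end{proposition}

\begin{proof}
\emph{Step 1} (\emph{the bound with an extra factor $n^\eps$}). Let $a=2/\eps$. If $n$ is bounded or $\max\{L,|y|\}\geq a\ln n$, Proposition \ref{mprop}(ii) with $\eps/2$ gives the bound. So let $n$ be large and $L,|y|\leq a\ln n$, and put $x=m_n+y$. We cover $A_n^L\cap\{S_n\geq x\}$ by three events.

On the first, $F\leq n^\eps$. By \eqref{rot} its weight is at most $n^{\eps-1}W(\tau n,x)$, which is as required.

On the second, some free $j\in[1,n-1]$ has $S_j>m_j+a'\ln n$, where $a'\geq a$ is a constant. Since $S_n-S_j\geq m_{n-j}-L$, Proposition \ref{mprop}(ii) bounds its weight by $Cn^{3+2\lambda a-\lambda a'/2}$. We fix $a'$ so that this is at most $Cn^{-\lambda a}\leq Ce^{-\lambda y}$.

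On the remaining event $E$, the path lies in $A_n^L$ and makes more than $n^\eps-1$ \emph{visits}, meaning indices $j$ with $|S_j-m_j|\leq a'\ln n$. It suffices to show that $\PP(E\mid S_n\geq x)\leq1/n$. Let
\[
\ell=\lceil a''\ln n\rceil,\qquad \xi=c\tau\ell-3a'\ln n.
\]
If the constant $a''$ is large, then \eqref{cone} applies to $(\tau\ell,\xi)$, $(\tau\ell,\xi+1)$ and $(\tau\ell,c\tau\ell)$ with as small a coefficient as we wish. Since $\Theta(\tau\ell,c\tau\ell)=n^{-o(1)}$, we can fix $a''$ such that, for large $n$,
\[
\Theta(\tau\ell,\xi)\geq n^{-\eps/4},\qquad W(\tau\ell,\xi+1)\leq e^{-\lambda/2}W(\tau\ell,\xi).
\]

Consider a visit $j\leq n-n^{\eps/2}$, with $S_j=z$. If $S_{j+\ell}-S_j\in[\xi,\xi+1)$, then \eqref{incr} gives $S_{j+\ell}<m_{j+\ell}-L$, so the path is not in $A_n^L$. Given the first $j$ steps and $S_n\geq x$, such a drop has probability at least
\[
(1-e^{-\lambda/2})\,\Theta(\tau\ell,\xi)\,\frac{\Theta(\tau(n-j-\ell),\,x-z-\xi)}{\Theta(\tau(n-j),\,x-z)}.
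\]
By \eqref{incr}, $x-z=c\tau(n-j)+o(n-j)$ uniformly. So the quotient is $n^{-o(1)}$ by \eqref{cone}, and the drop has probability at least $n^{-\eps/2}$. Select visits successively, each being the first one at least $\ell$ steps after the previous one. On $E$, at least $n^\eps/(2\ell)$ are selected up to time $n-n^{\eps/2}$, and none is followed by a drop. The strong Markov property of the conditioned walk yields
\[
\PP(E\mid S_n\geq x)\leq(1-n^{-\eps/2})^{n^\eps/(2\ell)}\leq1/n.
\]

\emph{Step 2} (\emph{removing the factor}). Let $\eps\leq\lambda/10$, fix $L$ and $N$, and set
\[
\Lambda=\sup_{n\leq N}\ \sup_{y\in\R}\ e^{(\lambda-\eps)y}Z_n^L(y).
\]
This is finite. Since $Z_n^L$ is constant on $(-\infty,-L]$, only $y\geq-L$ matters. For $R\geq1$, at most $2R+1$ free indices have no other free index at cyclic distance greater than $R$. Averaging over rotations gives, for $n\geq1$,
\begin{equation}\label{pair}
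Z_n^L(y)\leq\frac{2R+1}n\,W(\tau n,m_n+y)+2\sum_{R<j\leq n/2}\W_n(0\text{ and }j\text{ are free},\ \zeta_n\geq y).
\end{equation}
For $y\geq-L$, the first term is at most $CRe^{2\eps L}e^{-(\lambda-\eps)y}$. If $0$ and $j$ are free, the first $j$ steps lie in $A_j^L$ and the others lie in $A_{n-j}^L$. Hence the $j$-th term is at most
\[
\W_j\big[Z_{n-j}^L(y+g_{j,n}-\zeta_j);A_j^L\big]\leq\Lambda e^{-(\lambda-\eps)(y+g_{j,n})}\,\W_j\big[e^{(\lambda-\eps)\zeta_j};A_j^L\big].
\]
By Step 1 with $\eps'=\min\{\eps/2,1/20\}$, the last factor is at most
\[
Cj^{\eps'}e^{\eps'L}\sum_{i\geq-L-1}e^{-\eps i+\eps'|i|}\leq Cj^{1/20}e^{2\eps L}.
\]
Now \eqref{pair} and \eqref{sum} give $\Lambda\leq Ce^{2\eps L}(R+R^{-1/5}\Lambda)$, with $C\geq1$ independent of $N$, $L$ and $R$. Taking $R=(2C)^5e^{10\eps L}$, we obtain $\Lambda\leq C'e^{12\eps L}$. Since $N$ and $\eps$ are arbitrary, the proposition follows.
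\end{proof}

Call a path of $n$ steps \emph{$(Q,H)$-high} if $S_j>m_n-m_{n-j}+H$ for all $j\in[Q,n-Q]$.

\begin{lemma}\label{visits}
Fix $L\geq0$, $y\in\R$ and $\eps>0$. For $0\leq j\leq n$ and $z\geq0$,
\begin{equation}\label{visit}
\W_n(A_n^L,\ \zeta_n\geq y,\ S_j\leq m_j+z)\leq Ce^{\eps z}e^{-(\lambda-\eps)g_{j,n}}.
\end{equation}
Consequently, for $H\geq0$ and $Q\geq1$,
\begin{equation}\label{high}
\W_n(A_n^L,\ \zeta_n\geq y,\ \text{not $(Q,H)$-high})\leq C(L,y,H)\,Q^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $S_j-m_j\in[i,i+1)$ with an integer $i\geq-L-1$. Since $m_{j+s}-m_j\geq m_s-C_0$, the last $n-j$ steps lie in $A_{n-j}^{L'}$, where $L'=L+C_0+|i|+1$. By Proposition \ref{upper} with $\eps/3$, such paths have weight at most
\[
Z_j^L(i)\,Z_{n-j}^{L'}(y+g_{j,n}-i-1)\leq Ce^{\eps|i|}e^{-(\lambda-\eps)g_{j,n}}.
\]
Summing over $i\leq z$ proves \eqref{visit}. For \eqref{high}, take $z=g_{j,n}+C_0+H$ and $\eps=\lambda/20$, and use \eqref{sum}.
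\end{proof}

For a curved barrier, a path may have no free index at all. We show that this is rare.

\begin{proposition}\label{exist}
Fix $y\in\R$. For all large $L$ and all $n\geq1$,
\[
n^{-1}\,\W_n(F=0,\ \zeta_n\geq y)\leq Ce^{-\lambda L/2}.
\]
\end{proposition}

\begin{proof}
Let $L\geq\max\{C_0,|y|\}$. Call an interval $[i,i']$ with integer endpoints $i<i'$ \emph{low} if $S_{i'}-S_i<m_{i'-i}-L$, and \emph{clear} if no $[i,i'']$ with $i<i''\leq i'$ is low. Since $L\geq C_0$, the union of two adjacent low intervals is low. Since $\zeta_n\geq-L$, no interval of length $n$ is low.

Suppose $F=0$. For $a\in\mathbb Z$, let $a'+n$ be the largest $i\in(a,a+n)$ such that $[a,i]$ is low. By maximality and the two properties above, $[a'+n,a+n]$ is clear, and hence so is $[a',a]$. With $s=a-a'\in[1,n-1]$ we also have
\[
S_a-S_{a'}=S_n-(S_{a'+n}-S_a)>m_s+g_{s,n}+y+L.
\]
Call a clear interval of length $s<n$ whose increment exceeds this bound \emph{steep}.

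Iterate the map $a\mapsto a'$ until the intervals obtained have total length at least $n$. Let $a^*$ be the last point reached. Then $[a^*,a^*+n]$ consists of $q\geq1$ of these steep intervals, followed by a nonempty initial part of the next one, which is clear. The case $q=1$ is impossible, since the complement of the first interval is low by construction. Thus $q\geq2$.

Take $\eps=\lambda/12$. By Proposition \ref{upper} and \eqref{sum}, steep intervals of all lengths have total weight at most
\[
\beta:=\sum_{s=1}^{n-1}Z_s^L(g_{s,n}+y+L)\leq Ce^{-(\lambda-2\eps)L}.
\]
The length $s$ of the final clear interval is determined by the other lengths, and its weight is $Z_s^L(-L)\leq Ce^{(\lambda+2\eps)L}$. The intervals use disjoint sets of increments, and there are $n$ choices of $a^*$ modulo $n$. Therefore, for large $L$,
\[
\W_n(F=0,\ \zeta_n\geq y)\leq Cne^{(\lambda+2\eps)L}\sum_{q\geq2}\beta^q\leq Cne^{-(\lambda-6\eps)L}.\qedhere
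\]
\end{proof}

\section{Position of the fronts}

We now pass from paths to functions. Let $\chi_j^L$ be the indicator of $[m_j-L,\infty)$ and, for $j<n$, let
\[
K_{j,n}^L=\chi_n^LT_\tau\,\chi_{n-1}^LT_\tau\cdots\chi_{j+1}^LT_\tau.
\]
Thus $K_{j,n}^L\phi(x)$ integrates $\phi$, evaluated at the starting point, over paths that end at $x$ and stay ahead of $m_i-L$ for $j<i\leq n$. If such a path starts at or behind $m_j+z$, its increments lie in $A_{n-j}^{L+C_0+|z|}$. If it ends at $m_n+y$, they also satisfy $\zeta_{n-j}\geq y+g_{j,n}-z$. So Proposition \ref{upper} gives
\begin{equation}\label{K1}
K_{j,n}^L\one_{(-\infty,m_j+z]}(m_n+y)\leq C_\eps e^{\eps(L+|y|+|z|)}e^{\lambda(z-y)}e^{-(\lambda-\eps)g_{j,n}}.
\end{equation}
Fix $\theta$ with $\lambda<\theta<\min\{\theta_0,(1+\delta)\lambda\}$, and put $\sigma_j(x)=\min\{1,e^{-\theta(x-m_j)}\}$. Summing \eqref{K1} over $z=1,2,\dots$ with coefficients $e^{-\theta(z-1)}$, we get
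\begin{equation}\label{K2}
K_{j,n}^L\sigma_j(m_n+y)\leq C_\eps e^{\eps(L+|y|)}e^{-\lambda y}e^{-(\lambda-\eps)g_{j,n}}.
\end{equation}
In the rest of this section $\tau=1$.

\begin{lemma}[Stability]\label{stab}
Let $L,\kappa\geq0$. Suppose the functions $D_n$ satisfy $0\leq D_n\leq1$,
\[
D_0\leq\kappa\sigma_0\ \text{ on }[-L,\infty),\qquad D_{n+1}\leq T_1(D_n+\kappa T_1\sigma_n).
\]
Then, for every $\eps>0$, $n\geq0$ and $y\geq-L$,
\[
D_n(m_n+y)\leq C_\eps\big(e^{-\lambda L/2}+\kappa e^L\big)e^{-\lambda y+\eps|y|}.
\]
\end{lemma}

\begin{proof}
The case $n=0$ is immediate. For $n\geq1$, induction gives
\[
\chi_n^LD_n\leq\kappa K_{0,n}^L\sigma_0+\sum_{j<n}K_{j,n}^L\big(1-\chi_j^L+\kappa T_1\sigma_j\big).
\]
Let $L'=L+\sup_i|m_{i+1}-m_i|$. Then $K_{j,n}^L\leq K_{j+1,n+1}^{L'}$ and $T_1\sigma_j\leq\chi_{j+1}^{L'}T_1\sigma_j+e^r\sigma_{j+1}$. Hence
\[
K_{j,n}^LT_1\sigma_j\leq K_{j,n+1}^{L'}\sigma_j+e^rK_{j+1,n+1}^{L'}\sigma_{j+1}.
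\]
Apply \eqref{K1} with $z=-L$ and \eqref{K2}, both with small $\eps$, and sum using \eqref{sum}.
\end{proof}

\begin{theorem}[Front position]\label{position}
Assume {\rm(H)}, {\rm(H1)}, {\rm(K1)} and {\rm(K2)}. Then the solution of \eqref{eq} satisfies
\begin{equation}\label{inside}
\lim_{B\to\infty}\ \liminf_{t\to\infty}\ \inf_{m_l(t)+B\leq x\leq m_r(t)-B}u(t,x)=1.
\end{equation}
If {\rm(D)} holds, then for every $\eps\in(0,\lambda)$,
\begin{equation}\label{outside}
u(t,m_r(t)+y)\leq C_\eps e^{-(\lambda-\eps)y}\qquad\text{for }t\geq0,\ y\in\R,
\end{equation}
and therefore $\sup\{x:u(t,x)\geq\omega\}=m_r(t)+O(1)$ as $t\to\infty$ for every $\omega\in(0,1)$. The reflected statement holds for the left front.
\end{theorem}

\begin{proof}
\emph{Step 1} (\emph{upper bound}). By \eqref{basic}, Lemma \ref{stab} applies to $D_n=u(n)$ with $L=0$ and $\kappa=\Gamma$. Together with $u\leq1$, this proves \eqref{outside} at integer times. For $s\in[0,1]$, the operator $T_s$ multiplies $e^{-(\lambda-\eps)x}$ by a bounded constant, so \eqref{outside} holds for all $t$.

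\emph{Step 2} (\emph{lower bound at the front}). We claim that for every $u_0$ and $B>0$,
\begin{equation}\label{atfront}
\inf\{u(t,m_r(t)+y):\ t\geq1,\ |y|\leq B\}>0.
\end{equation}
By comparison, we may assume that $u_0$ has compact support. By (K2), every real number is a finite sum of points of the open set $\{k>0\}$. So \eqref{basic} gives $u>0$ for $t>0$. By \eqref{basic} again, it suffices to treat large integer times.

The function $f_0(u)=ru-Mu^{1+\delta}\leq f(u)$ is concave, and its flow is
\[
\Phi_t(u)=e^{rt}u\big(1+Mr^{-1}(e^{r\delta t}-1)u^\delta\big)^{-1/\delta}.
\]
By Jensen's inequality, $P_t(\Phi_t\circ\phi)$ is a lower solution for any continuous $\phi$ with values in $[0,1]$. Hence $v_j=u(j+1)$ satisfies $v_{j+1}\geq T_1(v_je^{-Cv_j^\delta})$. Step 1 gives $v_j^\delta(x)\leq Ce^{-\gamma(x-m_j)}$ with $\gamma=\delta\lambda/2$. Iterating, we obtain
\[
v_n(m_n+y)\geq\W_n\Big[v_0(y-\zeta_n)\exp\big(-Ce^{-\gamma(y-\zeta_n)}\Sigma\big)\Big],\qquad \Sigma=\sum_{j<n}e^{-\gamma(S_j-m_j)}.
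\]
Let $E=A_n^L\cap\{0\leq\zeta_n<1\}$. By \eqref{rot} and Propositions \ref{mprop}(i) and \ref{exist}, we can fix $L$ such that $\W_n(E)\geq(1-e^{-\lambda})/2$ for large $n$. By \eqref{visit} with $\eps<\min\{\gamma,\lambda/10\}$ and \eqref{sum}, we have $\W_n[\Sigma;E]\leq C$. On $E$, the factor $v_0(y-\zeta_n)$ is bounded below for $|y|\leq B$. Jensen's inequality on $E$ now proves \eqref{atfront}.

\emph{Step 3} (\emph{between the fronts}). We adapt the ``forward-backward spreading'' method of \cite{XLR}. By \eqref{atfront}, there is a continuous, compactly supported $\phi\geq0$, $\phi\not\equiv0$, with $u(s,m_r(s)+\cdot)\geq\phi$ for all $s\geq1$. Apply the reflection of \eqref{atfront} to the solution with initial data $\phi$. For every $B$ we obtain $p>0$ such that
\[
u\big(t,\,m_r(s)+m_l(t-s)+y\big)\geq p\qquad\text{for }1\leq s\leq t-1,\ |y|\leq B.
\]
As $s$ runs through the integers of $[1,t-1]$, the point $m_r(s)+m_l(t-s)$ moves by bounded steps from $m_l(t)+O(1)$ to $m_r(t)+O(1)$. Taking $B$ large, we get $u(t)\geq p$ on $[m_l(t),m_r(t)]$ for $t\geq2$. This interval has length tending to infinity, since $c_l^*<\int zk(z)\,dz<c_r^*$.

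Let $\varphi'=f(\varphi)$ and $\varphi(0)=p$. If $u(t-s)\geq p$ on $[x-R,x+R]$, comparing $\varphi$ with the solution issued from $\min\{p,u(t-s)\}$ gives
\[
u(t,x)\geq\varphi(s)-e^{s\|f'\|_\infty}\PP(|S(s)|>R).
\]
Choosing first $s$ and then $R$ large proves \eqref{inside}.
\end{proof}

No decay of $u_0$ is needed in \eqref{inside}. For the data $u_0\leq\Gamma e^{-\lambda x}$ allowed in \cite{XLR}, \eqref{basic} gives $u\leq\Gamma e^{-\lambda(x-ct)}$. So under (H1) we also recover the spreading speeds for those data.

\section{Convergence to a traveling wave}

We first prove convergence for a time discretization of \eqref{eq}, and then let the step tend to zero. Let $\tau\in(0,1]$ be arbitrary again, and put $X_j=S_j-c\tau j$.

We say that a family $a_{n,R}$ \emph{settles} to $a\in\R$ if
\[
\lim_{R\to\infty}\limsup_{n\to\infty}|a_{n,R}-a|=0.
\]
By two applications of Fatou's lemma, a bounded family that settles pointwise may be integrated against a finite measure. In statements involving both parameters, $R$ is a large integer and $n$ is large depending on $R$.

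Proposition \ref{mprop}(i) and (iii) have the following consequence. If $\zeta_n$ lies in a bounded interval $J$, and $H$ is large depending only on $J$, then every $(Q,H)$-high path satisfies
\begin{equation}\label{ends}
X_j>0\quad\text{and}\quad X_{n-j}>X_n\qquad\text{for }Q\leq j\leq2R.
\end{equation}
Define
\[
\mathcal C_n^R=\big\{X_j>0\text{ and }X_{n-j}\geq X_n\text{ for }1\leq j\leq R;\ \ S_j\geq m_j\text{ for }R<j<n-R\big\}.
\]

\begin{lemma}\label{core}
For every bounded interval $J$, $\W_n(\mathcal C_n^R,\ \zeta_n\in J)$ settles to $\tau\int_J\lambda e^{-\lambda\zeta}d\zeta$.
\end{lemma}

\begin{proof}
Call $i$ a \emph{root} if the path rotated by $i$ lies in $\mathcal C_n^R$, and let $N$ be the number of roots modulo $n$. The weight in question equals $n^{-1}\W_n[N;\zeta_n\in J]$. By Proposition \ref{mprop}(i), $n^{-1}\W_n(\zeta_n\in J)$ tends to the stated limit. So it suffices to show that the cases $N\geq2$ and $N=0$ are negligible.

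Two roots cannot be at cyclic distance at most $R$. If $0$ and $j$ are roots with $R<j<n-R$, then $S_j\leq m_n-m_{n-j}+\zeta_n$, so the path is not $(R,H)$-high. Moreover $\mathcal C_n^R\cap\{\zeta_n\in J\}\subset A_n^{L_0}$ with $L_0$ depending only on $J$. Rotation and \eqref{high} give
\[
n^{-1}\W_n[N;\ N\geq2,\ \zeta_n\in J]\leq CR^{-1/5}.
\]

Next, by Proposition \ref{exist} and \eqref{rot},
\[
n^{-1}\W_n(N=0,\ \zeta_n\in J)\leq Ce^{-\lambda L/2}+\W_n(A_n^L,\ N=0,\ \zeta_n\in J).
\]
Let $Q\leq R/2$, and take a path with $\zeta_n\in J$ that is both $(Q,H)$-high and $(R/2,H')$-high. Let $i$ be the last minimizer of $X$ on $[-2R,2R]$. Since $X_{-j}=X_{n-j}-X_n$, \eqref{ends} gives $|i|<Q$. Also $X_i\leq0$, so for $R<j<n-R$,
\[
S_{i+j}-S_i\geq m_{i+j}-C_0+H'-|c|\tau Q\geq m_j,
\]
provided $H'$ is large depending on $Q$. Thus $i$ is a root. By \eqref{high},
\[
n^{-1}\W_n(N=0,\ \zeta_n\in J)\leq Ce^{-\lambda L/2}+C_LQ^{-1/5}+C_{L,Q}R^{-1/5}.
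\]
Let $n$, $R$, $Q$ and $L$ tend to infinity in this order.
\end{proof}

Fix $L\geq0$ and straighten the barrier near both ends:
\[
b_j+L=\begin{cases}c\tau j,&0\leq j\leq R,\\ m_j,&R<j<n-R,\\ m_n-c\tau(n-j),&n-R\leq j\leq n.\end{cases}
\]
Let $\hat\chi_j$ be the indicator of $[b_j,\infty)$, and let $\hat K_{j,i}=\hat\chi_iT_\tau\cdots\hat\chi_{j+1}T_\tau$. With $C_1=C_0+1$, Proposition \ref{mprop} gives
\begin{equation}\label{bj}
m_j-C_1\leq b_j+L\leq m_j+g_{j,n}+C_1.
\end{equation}
Hence $\hat K_{j,i}\leq K_{j,i}^{L+C_1}$, and \eqref{K1} and \eqref{K2} hold for $\hat K$ with constants independent of $R$.

\begin{lemma}\label{factor}
There is a function $V\geq0$, depending only on $k,r,\tau,L$, with the following property. Let $p,\ell\geq0$ be integers. Suppose $0\leq\phi\leq C\sigma_p$, $\phi$ has finitely many discontinuities, and $\phi=0$ on $(-\infty,c\tau p-L)$. Then there is a constant $\kappa$ such that
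\[
\hat K_{p,n-\ell}\,\phi\,(m_n-c\tau\ell+y)\quad\text{settles to}\quad\kappa V(y)\qquad\text{for every }y\in\R.
\]
\end{lemma}

\begin{proof}
Let $y\geq-L$; otherwise the left side vanishes, and we set $V(y)=0$. By \eqref{K1}, the far right tail of $\phi$ contributes arbitrarily little, uniformly in $n$ and $R$. So we may assume that $\phi$ has compact support.

Put $N=n-\ell-p$. The left side equals $\W_N[\phi(c\tau p+z);E]$, where
\[
z=y-\zeta_N+\big(m_n-m_N-c\tau(\ell+p)\big)=y-\zeta_N+o(1),
\]
and $E$ is the event that
\[
\begin{aligned}
&z+X_j\geq-L&&\text{for }0\leq j\leq R-p,\\
&S_j\geq m_{p+j}-c\tau p-z-L&&\text{for }R-p<j<N-R+\ell,\\
&X_N-X_j\leq y+L&&\text{for }N-R+\ell\leq j\leq N.
\end{aligned}
\]
We consider only paths with $\phi(c\tau p+z)\neq0$. For these, $z$ and $\zeta_N$ are bounded, and $E\subset A_N^{L'}$ with $L'$ independent of $R$.

We cut the path at its minima near the two ends. Let $E_{i,i'}$ be the part of $E$ on which $i$ is the last minimizer of $X$ on $[0,R-p]$ and $N-i'$ is the last minimizer on $[N-R+\ell,N]$. By \eqref{ends} and \eqref{high}, the parts with $\max\{i,i'\}\geq Q$ contribute at most $CQ^{-1/5}$ in total.

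For fixed $i,i'$, let $E'_{i,i'}$ be the event that
\begin{itemize}
\item[(a)] $X_i=\min_{0\leq j\leq i}X_j\geq-z-L$;
\item[(b)] the increments between $i$ and $N-i'$ lie in $\mathcal C_{N-i-i'}^R$;
\item[(c)] $X_j>X_{N-i'}$ for $N-i'<j\leq N$, and $X_N-X_{N-i'}\leq y+L$.
\end{itemize}
This event also lies in some $A_N^{L''}$ with $L''$ independent of $R$. The events $E_{i,i'}$ and $E'_{i,i'}$ impose the same conditions at indices outside $[R/2,N-R/2]$. Given those, their other conditions hold on every $(R/2,H')$-high path, if $H'$ is large depending on $i,i'$ but not on $R$. By \eqref{high}, the contributions of the two events differ by $O(R^{-1/5})$.

Let $\zeta'$ be the value of $\zeta_{N-i-i'}$ for the middle block. Then
\[
z=y-\zeta'-X_i-(X_N-X_{N-i'})+o(1).
\]
With the two outer blocks fixed, the integrand is a compactly supported, Riemann integrable function of $\zeta'$, shifted by $o(1)$. Apply Lemma \ref{core}, change variables from $\zeta'$ to $z$, and integrate over the outer blocks. The contribution of $E'_{i,i'}$ settles to $\kappa_iV_{i'}(y)$, where
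\[
\begin{aligned}
\kappa_i&=\tau\lambda\int_\R\phi(c\tau p+z)\,\W_i\Big[e^{\lambda(z+X_i)};\ X_i=\min_{0\leq j\leq i}X_j\geq-z-L\Big]dz,\\
V_{i'}(y)&=e^{-\lambda y}\,\W_{i'}\big[e^{\lambda X_{i'}};\ X_1,\dots,X_{i'}>0,\ X_{i'}\leq y+L\big].
\end{aligned}
\]
Summing over $i,i'<Q$ and letting $Q\to\infty$ gives the limit with $\kappa=\sum\kappa_i$ and $V=\sum V_{i'}$. The product is finite by \eqref{K2}. Each factor is finite, because $V_0(y)>0$ and $\kappa_0>0$ for suitable $\phi$.
\end{proof}

Now assume (H2) and (D). Let $q(v)=rv-f(v)$, so that $0\leq q'(v)\leq Mv^\delta$. Take $1/\tau\in\mathbb N$ with $\tau M\leq1$, and put $G(v)=v-\tau q(v)$. Then $0\leq G'\leq1$ and $e^{r\tau}G(1)\leq1$. The recursion
\[
v_0=u_0,\qquad v_{j+1}=T_\tau G(v_j)
\]
therefore satisfies $0\leq v_j\leq1$ and $v_{j+1}\leq T_\tau v_j$. Step 1 of the proof of Theorem \ref{position} applies to it and gives
\begin{equation}\label{vj}
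v_j(x)\leq C_\eps e^{-(\lambda-\eps)(x-m_j)},\qquad q(v_j)\leq C\sigma_j.
\end{equation}

\begin{proposition}\label{scheme}
The limit $U^\tau(y)=\lim_{n\to\infty}v_n(m_n+y)$ exists for every $y$. The limits for any two initial data satisfying {\rm(D)} are ordered: one is below the other on all of $\R$.
\end{proposition}

\begin{proof}
Fix $y$ and let $L\geq|y|$. Define $w_0=\hat\chi_0u_0$ and $w_{j+1}=\hat\chi_{j+1}T_\tau G(w_j)$. Since $0\leq G'\leq1$, we have $0\leq w_j\leq v_j$ and
\[
\hat\chi_n(v_n-w_n)\leq\sum_{j<n}\hat K_{j,n}\big((1-\hat\chi_j)v_j\big).
\]
Let $\gamma=\lambda/20$. By \eqref{bj} and \eqref{vj},
\[
(1-\hat\chi_j)v_j\leq C\sum_{z\in\mathbb Z,\ z\leq g_{j,n}-L+C_1+1}e^{-(\lambda-\gamma)z}\,\one_{(-\infty,m_j+z]}.
\]
Using \eqref{K1} with $\eps=\gamma/4$ and then \eqref{sum}, we get
\begin{equation}\label{vw}
0\leq(v_n-w_n)(m_n+y)\leq Ce^{-\gamma L/2}\sum_{j<n}e^{-(\lambda-3\gamma/2)g_{j,n}}\leq Ce^{-\gamma L/2}.
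\end{equation}

Duhamel's formula reads $w_i=\hat K_{0,i}w_0-\tau\sum_{p<i}\hat K_{p,i}\,q(w_p)$. Fix $\ell\geq1$, take $i=n-\ell$, and keep only the first $\ell$ terms of the sum:
\[
\tilde w:=\hat K_{0,n-\ell}w_0-\tau\sum_{p<\ell}\hat K_{p,n-\ell}\,q(w_p)\ \geq\ w_{n-\ell}.
\]
For $p<\ell\leq R$, the function $w_p$ does not depend on $n$ or $R$. It has finitely many discontinuities, because $T_\tau\phi-e^{(r-1)\tau}\phi$ is continuous for bounded $\phi$. By Lemma \ref{factor}, $\tilde w(m_n-c\tau\ell+\cdot)$ settles pointwise to $\kappa V$ for some $\kappa\geq0$.

In the frame $m_n-c\tau(n-j)$, each of the last $\ell$ steps of the recursion for $w_j$ is the monotone map
\[
\Psi\phi(x)=\one_{\{x\geq-L\}}\,T_\tau G(\phi)(x+c\tau).
\]
By $0\leq G'\leq1$, \eqref{vj}, \eqref{K2} and \eqref{sum},
\[
\begin{aligned}
0&\leq\Psi^\ell\big[\min\{1,\tilde w(m_n-c\tau\ell+\cdot)\}\big](y)-w_n(m_n+y)\\
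&\leq\tau\sum_{\ell\leq p<n-\ell}\hat K_{p,n}\,q(w_p)(m_n+y)\leq C_L\ell^{-1/5}.
\end{aligned}
\]
Combine this with \eqref{vw}. Since $v_n$ does not depend on $R$, letting $n$ and then $R$ tend to infinity yields
\[
\limsup_{n\to\infty}\big|v_n(m_n+y)-\Psi^\ell[\min\{1,\kappa V\}](y)\big|\leq Ce^{-\gamma L/2}+C_L\ell^{-1/5}.
\]
The right side is arbitrarily small if we choose $L$ and then $\ell$ large. So $v_n(m_n+y)$ converges.

The function $\Psi^\ell[\min\{1,\kappa V\}]$ depends on $u_0$ only through $\kappa$, and is nondecreasing in $\kappa$. Hence the difference of two limits cannot be positive at one point and negative at another.
\end{proof}

\begin{theorem}[Convergence to a single wave]\label{wave}
Assume {\rm(H)}, {\rm(H2)}, {\rm(K1)} and {\rm(K2)}. There is a continuous nonincreasing function $U$, with $U(-\infty)=1$ and $U(+\infty)=0$, such that $U(x-c_r^*t)$ solves the equation in \eqref{eq} and the following holds. For every $u_0$ satisfying {\rm(D)} there is $x_\infty\in\R$ such that, for every $c'\in(c_l^*,c_r^*)$,
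\[
\lim_{t\to\infty}\ \sup_{x\geq c't}\big|u(t,x)-U(x-m_r(t)-x_\infty)\big|=0.
\]
The reflected statement holds for the left front.
\end{theorem}

\begin{proof}
In this proof $\sigma_n$ refers to the time step $1$, and constants do not depend on $\tau$.

\emph{Step 1} (\emph{approximation uniformly in time}). Let $n\leq t<t+\tau\leq n+1$. By Duhamel's formula,
\[
u(t+\tau)-T_\tau G(u(t))=\int_0^\tau\big[T_\tau q(u(t))-T_{\tau-s}\,q(u(t+s))\big]ds.
\]
We have $0\leq q'(u)\leq Mu^\delta$ and $|u_t|\leq C(u+k*u)$. Young's and Jensen's inequalities, together with \eqref{basic}, give
\[
\big|\partial_sT_{\tau-s}\,q(u(t+s))\big|\leq CT_{\tau-s}\big[(u^{1+\delta}+k*u^{1+\delta})(t+s)\big]\leq CT_{t+\tau-n+1}\big[u(n)^{1+\delta}\big].
\]
Since $u(n)^{1+\delta}\leq C\sigma_n$ by \eqref{outside}, the error in one step is at most $C\tau^2T_{t+\tau-n+1}\sigma_n$. Put $D_n=|u(n)-v_{n/\tau}|$. Using $0\leq G'\leq1$ and adding the errors, we obtain
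\begin{equation}\label{consist}
|u(j\tau)-v_j|\leq T_{j\tau-n}(D_n+C\tau T_1\sigma_n)\qquad\text{for }n\leq j\tau\leq n+1.
\end{equation}
Lemma \ref{stab} applies with $\kappa=C\tau$ and any $L$. Hence $\sup_nD_n(m(n)+y)\to0$ as $\tau\to0$, locally uniformly in $y$. Since $D_n\leq1$, \eqref{consist} then gives
\begin{equation}\label{approx}
\lim_{\tau\to0}\ \sup_j\big|u(j\tau,m(j\tau)+y)-v_j(m(j\tau)+y)\big|=0.
\end{equation}

\emph{Step 2} (\emph{convergence}). Let $D(t)=|u(t,\cdot+a)-u(t)|$. Since $f'\leq r$, we have $D(t+s)\leq T_sD(t)$. Since $u_0$ is continuous and $\theta<\theta_0$, for each $L$ we have $D(0)\leq\kappa\sigma_0$ on $[-L,\infty)$, with $\kappa\to0$ as $a\to0$. As in Step 1, Lemma \ref{stab} shows that the functions $u(t,m(t)+\cdot)$, $t\geq0$, are equicontinuous on compact sets.

If $j\tau\leq t<(j+1)\tau$, then $|u(t)-u(j\tau)|\leq C\tau$ and $|m(t)-m(j\tau)|\leq|c|\tau+o(1)$. So \eqref{approx} and Proposition \ref{scheme} imply
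\[
\lim_{\tau\to0}\ \limsup_{t\to\infty}|u(t,m(t)+y)-U^\tau(y)|=0.
\]
Thus $u(t,m(t)+\cdot)$ converges locally uniformly to the continuous function $U=\lim_{\tau\to0}U^\tau$. By Theorem \ref{position}, $U(-\infty)=1$, $U(+\infty)=0$, and the convergence is uniform in the region $x\geq c't$. Moreover $u(t+s,m(t)+x)\to U(x-cs)$. Passing to the limit in the time-integrated equation shows that $U(x-cs)$ is a solution.

\emph{Step 3} (\emph{the profile}). By Proposition \ref{scheme}, the profiles $U$ and $\tilde U$ obtained from any two initial data are ordered. Translating the data translates the profile, so $U$ and $\tilde U(\cdot+a)$ are ordered for every $a$.

Take first $\tilde U=U$ and $a>0$. The inequality $U\leq U(\cdot+a)$ would give $U\leq U(+\infty)=0$. Hence $U$ is nonincreasing. In general, the sets $\{a:\tilde U(\cdot+a)\leq U\}$ and $\{a:\tilde U(\cdot+a)\geq U\}$ are closed and cover $\R$. Both are nonempty, in view of the limits at $\pm\infty$. So they intersect, and $\tilde U$ is a translate of $U$.
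\end{proof}

\section{Case studies}

By Theorems \ref{position} and \ref{wave}, locating a front amounts to computing $m(t)$. Proposition \ref{mprop}(i) shows that integer times suffice, and that
\begin{equation}\label{delay}
\lambda(ct-m(t))=\ln t-\ln\Theta(t,m(t))+o(1).
\end{equation}
Set
\[
\mu=c-\int_\R z\,\tilde k(z)\,dz,\qquad \nu=\int_\R z^2\,\tilde k(z)\,dz\in(0,\infty].
\]
The minimality of $\lambda$ gives $\mu\geq0$. If $\psi$ is finite somewhere beyond $\lambda$, then $\mu=0$ and $\nu<\infty$. Under $\tilde\PP$, the variable $S(1)$ has mean $c-\mu$ and variance $\nu$.

We use three known results on sums $Y_n$ of independent, identically distributed, nonlattice variables. In each, $h>0$ is fixed.
\begin{itemize}
\item[(L1)] If $(Y_n-an)/a_n$ converges in law to a normal or stable density $p$, then $a_n\PP(x<Y_n\leq x+h)-h\,p((x-an)/a_n)\to0$ uniformly in $x$ \cite{St65}.
\item[(L2)] If $Y_1$ has infinite variance, then $\sup_x\PP(x\leq Y_n\leq x+h)=o(n^{-1/2})$ \cite{Ess}.
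\item[(L3)] If $Y_1$ has mean $a$, an exponentially small left tail, and a density asymptotic to $Az^{-1-\alpha}$ at $+\infty$ with $\alpha>1$, then $\PP(x<Y_n-an\leq x+h)\sim nhAx^{-1-\alpha}$ uniformly in $x\geq\eps n$, for each $\eps>0$ \cite{DDS}.
\end{itemize}

\subsection{Bramson's formula and zero speed}

\begin{corollary}\label{bramson}
If $\mu=0$ and $\nu<\infty$, then
\[
m(t)=ct-\frac3{2\lambda}\ln t-\frac1\lambda\ln\big(\lambda\sqrt{2\pi\nu}\big)+o(1).
\]
In every other case, $ct-\frac3{2\lambda}\ln t-m(t)\to+\infty$.
\end{corollary}

\begin{proof}
If $\nu<\infty$, then \eqref{theta} and (L1) give, uniformly in $x$,
\[
\sqrt n\,\Theta(n,x)=\frac1{\lambda\sqrt{2\pi\nu}}\exp\Big(-\frac{(x-(c-\mu)n)^2}{2\nu n}\Big)+o(1).
\]
When $\mu=0$, it follows that $W(n,cn-\frac3{2\lambda}\ln n+y)/n\to e^{-\lambda y}/(\lambda\sqrt{2\pi\nu})$, which proves the formula. When $\mu>0$, it follows that $\sqrt n\,\Theta(n,m(n))\to0$. If $\nu=\infty$, the same limit holds by (L2). In both cases \eqref{delay} completes the proof.
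\end{proof}

Together with Theorem \ref{position}, this decides cases (ii) and (iv) of \cite[Theorem 2.4]{XLR}.

\begin{corollary}
Assume {\rm(H1)}, {\rm(D)} and $c_r^*=0$. Then for every $\omega\in(0,1)$ and large $t$,
\[
\sup\{x:u(t,x)\geq\omega\}\leq-\frac3{2\lambda}\ln t+C_\omega,
\]
and $u(t)\to0$ uniformly on every half-line $[x_0,\infty)$. The reflected statement holds when $c_l^*=0$.
\end{corollary}

\subsection{Exponential kernels with an algebraic factor}\label{algebraic}

Suppose that
\[
k(z)\sim Az^{-1-\alpha}e^{-\lambda_0z}\quad\text{as }z\to+\infty,\qquad A,\lambda_0>0,\ \alpha>1.
\]
Let $r_0=\lambda_0\psi'(\lambda_0-)-\psi(\lambda_0)$, which is positive by strict convexity. If $r<r_0$, then $\lambda<\lambda_0$. If $r\geq r_0$, then $\lambda=\lambda_0$ and $\mu=(r-r_0)/\lambda_0$.

\begin{corollary}
We have $m(t)=ct-\frac\beta\lambda\ln t+\mathrm{const}+o(1)$, where
\[
\beta=\begin{cases}3/2&\text{if }r<r_0,\text{ or if }r=r_0\text{ and }\alpha>2,\\ 1+1/\alpha&\text{if }r=r_0\text{ and }1<\alpha<2,\\ 1+\alpha&\text{if }r>r_0.\end{cases}
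\]
\end{corollary}

\begin{proof}
The first case is Corollary \ref{bramson}. In the second, $(S(n)-cn)/n^{1/\alpha}$ converges under $\tilde\PP$ to an $\alpha$-stable law with a positive continuous density $p$. By (L1), $n^{1/\alpha}\Theta(n,cn+O(\ln n))\to p(0)/\lambda$, and we conclude as in Corollary \ref{bramson}. In the third, condition on the number of jumps, which lies within $\eps n$ of $n\int\tilde k$ except with exponentially small probability. Then (L3) gives
\[
\Theta(n,m(n))\sim\lambda^{-1}nA(\mu n)^{-1-\alpha},
\]
and \eqref{delay} applies.
\end{proof}

The coefficient $1+\alpha$ agrees with the one found in \cite{BHM} for branching random walks.

\begin{thebibliography}{99}

\bibitem{ABR} L. Addario-Berry, B. Reed, Minima in branching random walks, \emph{Ann. Probab.} 37 (2009).

\bibitem{Aid} E. A\"{\i}d\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013).

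\bibitem{BHM} J. Barral, Y. Hu, T. Madaule, The minimum of a branching random walk outside the boundary case, \emph{Bernoulli} 24 (2018); arXiv:1406.6971.

\bibitem{BFRZ} C. Besse, G. Faye, J.-M. Roquejoffre, M. Zhang, The logarithmic Bramson correction for Fisher-KPP equations on the lattice $\mathbb Z$, arXiv:2206.04358.

\bibitem{BH} E. Bouin, C. Henderson, The Bramson delay in a Fisher-KPP equation with log-singular non-linearity, arXiv:2009.00698.

\bibitem{Bra} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983).

\bibitem{CH} X. Chen, H. Hou, Minimum and extremal process for a branching random walk outside the boundary case, arXiv:2601.07129.

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DDS} D. Denisov, A. B. Dieker, V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, \emph{Ann. Probab.} 36 (2008).

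\bibitem{Ess} C.-G. Esseen, On the concentration function of a sum of independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968).

\bibitem{FKT} D. Finkelshtein, Y. Kondratiev, P. Tkachov, Doubly nonlocal Fisher-KPP equation: speeds and uniqueness of traveling waves, \emph{J. Math. Anal. Appl.} 475 (2019).

\bibitem{Gra} C. Graham, The Bramson correction for integro-differential Fisher-KPP equations, \emph{Commun. Math. Sci.} 20 (2022); arXiv:2005.04524.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, \emph{Netw. Heterog. Media} 8 (2013).

\bibitem{Hu} Yuanyang Hu, Bramson correction and convergence to the critical wave for Fisher-KPP equations on $\mathbb Z^d$, arXiv:2609.10143.

\bibitem{LZ} J. Liu, M. Zhang, The minimal position of a stable branching random walk, arXiv:1712.08979.

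\bibitem{LPL} F. Lutscher, E. Pachepsky, M. A. Lewis, The effect of dispersal patterns on stream populations, \emph{SIAM J. Appl. Math.} 65 (2005).

\bibitem{McD} C. McDiarmid, Minimal positions in a branching random walk, \emph{Ann. Appl. Probab.} 5 (1995).

\bibitem{Roq} J.-M. Roquejoffre, \emph{The Dynamics of Front Propagation in Nonlocal Reaction-Diffusion Equations}, arXiv:2204.12246.

\bibitem{Spi} F. Spitzer, A combinatorial lemma and its application to probability theory, \emph{Trans. Amer. Math. Soc.} 82 (1956).

\bibitem{St65} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{St67} C. Stone, On local and ratio limit theorems, \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol. II, Part 2, 1967.

\bibitem{Wei} H. F. Weinberger, Long-time behavior of a class of biological models, \emph{SIAM J. Math. Anal.} 13 (1982).

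\bibitem{XLR} W.-B. Xu, W.-T. Li, S. Ruan, Spatial propagation in nonlocal dispersal Fisher-KPP equations, \emph{J. Funct. Anal.} 280 (2021).

\end{thebibliography}

\end{document}
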